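\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ass}{\mathsf{a}}
\newcommand{\oss}{\mathsf{o}}
\newcommand{\ess}{\mathsf{e}}
\newcommand{\nss}{\mathsf{n}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\lss}{\mathsf{l}}
\newcommand{\rss}{\mathsf{r}}
\newcommand{\fss}{\mathsf{f}}
\newcommand{\pss}{\mathsf{p}}
\newcommand{\xss}{\mathsf{x}}
\newcommand{\Xn}{\mathsf{X}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\lin}{\multimap}
\newcommand{\mv}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cop}{\mathrm{Cop}}
\newcommand{\sem}[1]{[\![#1]\!]}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Context Semantics, Copy Trees and Normalization Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
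\maketitle

\begin{abstract}
Dal Lago used context semantics to give each linear logic proof-net $G$ a weight $W_G$, and proved that a fixed polynomial in $W_G$ and $|G|$ bounds the length of every reduction and the size of every reduct. We give a short proof, for the same weight and with a smaller polynomial. The copies of a box are computed by a deterministic branching process, and opening, duplicating or digging the box deletes the roots of the resulting trees. The argument also settles the companion lower bound. The claim that some reduction has $W_G$ steps holds without digging but fails in general; the sharp bound is $2\sqrt{W_G+1}-2$.
\end{abstract}

\section{Introduction}
In linear logic only boxes can be duplicated~\cite{Gir87}, and several logics for complexity classes work by limiting how often this happens~\cite{Gir98,Laf04}. One would like a general theorem behind them, saying that the cost of normalizing a proof is governed by the number of copies of its boxes.

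Dal Lago~\cite{DL} found such a theorem. Building on context semantics~\cite{GAL} and on the interaction abstract machine~\cite{DR}, he defined the copies of a box through paths in the unreduced proof-net, and counted them by a weight $W_G$. His proof compares the paths of a net with those of a reduct, in both directions. Arbitrary paths do not survive reduction, so the comparison is restricted to \emph{canonical contexts}, which must be shown to be stable under transitions. Positivity of the counts and absence of cycles are carried through the same induction. Perrinel~\cite{Per12} gave a more formal proof for a variant in classical linear logic, by means of maps called copymorphisms, and built further complexity criteria on it~\cite{Per17}. A related weight bounds the reduction of sharing graphs~\cite{BCD}. In the relational model, de Carvalho, Pagani and Tortora de Falco~\cite{CPT,CT} measure reduction length by the size of experiments, a quantity close in spirit to the potential used below.

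In this paper we keep the nets, the transitions and the weight of~\cite{DL}, and prove the following.
\begin{itemize}
\item If $G\longrightarrow^n H$, by any strategy, then $2n+|H|\le(2W_G+1)|G|$. This implies the main theorem, \cite[Theorem~1]{DL}, whose proof bounds $n$ and $|H|$ by $(2|G|^2+|G|)(W_G+1)$.
\item If level-by-level reduction of $G$ has $i$ contraction steps and $j$ digging steps, then $i+j\le W_G\le i+j+ij$. Without digging this gives a reduction of length $W_G$. Theorem~2 of~\cite{DL} asserts such a reduction for all nets. That statement is false, because the upper bound $i+j+ij$ is attained by nets that normalize in $i+j$ steps under every strategy.\footnote{Statement numbers refer to the arXiv text of~\cite{DL}. We have not consulted the journal version~\cite{DLj}. As we remember it, its abstract speaks of a lower bound on resources rather than on steps, so the problem may have been noticed there.}
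\end{itemize}

The simplification comes from two observations.
\begin{itemize}
\item Instead of testing whether a given signature is a copy, we run the token without the signature and branch whenever it would be inspected. If this deterministic process stops, its tree lists \emph{all} the copies. So it is enough to lift finished runs from a reduct back to the net, and this direction has no side condition. Canonical contexts, the converse simulation and the absence of cycles among contexts are not needed. Positivity reduces to the fact that a finite tree has a leaf.
\item Dereliction, contraction and digging steps all act on these trees by deleting roots. A single line of arithmetic covers the three of them.
\end{itemize}
The remaining ideas are Dal Lago's: postponing erasure, arguing backwards from a normal form, translating box addresses along a step, and comparing $W_G$ with a potential $T_G$. We prove all that we use of them. Like~\cite{DL}, we rely on the qualitative fact that proof-nets normalize.

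Section~\ref{sec:syntax} recalls proof-nets. Section~\ref{sec:sem} recalls context semantics and introduces copy trees, with an example. Section~\ref{sec:time} proves the two theorems.

\section{Syntax}\label{sec:syntax}
Formulae are given by $A::=\alpha\mid A\lin A\mid A\otimes A\mid {!A}\mid\forall\alpha.A$. The sequent calculus has the axiom $A\vdash A$, the cut rule, and the following rules, where $\alpha$ is not free in $\Gamma$ in $R_\forall$:
\begin{gather*}
\frac{\Gamma,A\vdash B}{\Gamma\vdash A\lin B}R_\lin\quad
\frac{\Gamma\vdash A\quad\Delta,B\vdash C}{\Gamma,\Delta,A\lin B\vdash C}L_\lin\quad
\frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B}R_\otimes\quad
\frac{\Gamma,A,B\vdash C}{\Gamma,A\otimes B\vdash C}L_\otimes\\[4pt]
\frac{\Gamma\vdash A}{\Gamma\vdash\forall\alpha.A}R_\forall\qquad
\frac{\Gamma,A\{B/\alpha\}\vdash C}{\Gamma,\forall\alpha.A\vdash C}L_\forall\qquad
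\frac{\Gamma\vdash A}{!\Gamma\vdash{!A}}P_!\\[4pt]
\frac{\Gamma\vdash B}{\Gamma,!A\vdash B}W\qquad
\frac{\Gamma,A\vdash B}{\Gamma,!A\vdash B}D\qquad
\frac{\Gamma,!A,!A\vdash B}{\Gamma,!A\vdash B}X\qquad
\frac{\Gamma,!!A\vdash B}{\Gamma,!A\vdash B}N
\end{gather*}

The \emph{proof-net} of a derivation is a directed graph whose edges carry formulae. It has a source $P$ for each hypothesis and a sink $C$ for the conclusion. An axiom is an edge from $P$ to $C$. The cut rule fuses the conclusion edge of one net with a hypothesis edge of another. Every other rule except $P_!$ adds a vertex named after the rule. The \emph{auxiliary} edges of this vertex are those of the active formulae, which lose their $P$ or $C$. Its \emph{principal} edge carries the new formula, and goes to a new $C$ (right rules) or comes from a new $P$ (other rules). Rule $P_!$ adds in the same way a vertex $R_!$ on the conclusion and a vertex $L_!$ on each hypothesis. These are the \emph{doors} of a \emph{box}, which contains the old net. We name a box by the principal edge of its $R_!$, and write $B_G$ for the set of boxes. The \emph{depth} of an edge or vertex is the number of boxes containing it; doors and their principal edges count as outside their box. The size $|G|$ is the number of vertices.

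A \emph{cut} is an edge that is principal at both ends. There are eight kinds, each with a step $\longrightarrow$ from proof-nets to proof-nets.
\begin{itemize}
\item $\lin,\otimes,\forall$ (the \emph{linear} steps). The cut and its two vertices are removed, and corresponding auxiliary edges are fused. For $\forall$, a substitution is applied to the labels.
\item $!$. The cut joins an $R_!$ to an $L_!$. These two doors are removed, their inner edges are fused, and the two boxes become one.
\item $D,X,N,W$. The cut joins a box to a vertex $v$ of that name. The vertex $v$ is removed, and a copy of it is put on the outer edge of each $L_!$ of the box. Between these copies and the former auxiliary edges of $v$, the box is replaced by its bare content ($D$), by two copies of itself ($X$), by itself inside a second box ($N$), or by nothing ($W$).
\end{itemize}
Steps other than $W$-steps are \emph{non-erasing}. A non-erasing step at depth $d$ is \emph{level-by-level} if all cuts of depth less than $d$ are $W$-cuts and, in case it is a $!$-step, all cuts of depth $d$ are $W$-cuts or $!$-cuts. Such a step exists unless all cuts are $W$-cuts.

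Strong normalization is taken as known in~\cite{DL}. We need only the following consequence of it. Since normalization is usually proved for a different promotion rule, the appendix spells out Girard's argument for the present one.

\begin{fact}\label{fact:wn}
Every proof-net reduces by non-erasing steps to one whose only cuts are $W$-cuts.
\end{fact}

\begin{lemma}[Postponement]\label{lem:post}
If $G\longrightarrow^nH$, then $G$ reduces to $H$ by $m$ non-erasing steps followed by $k$ $W$-steps, with $m+k\ge n$.
\end{lemma}
\begin{proof}
A $W$-step creates only $W$-cuts. So if it is followed by a non-erasing step, the latter can be done first. This leaves one or two copies of the $W$-cut, and firing them gives the same net as before. By induction on $k$, a non-erasing step can be moved in front of $k$ $W$-steps, leaving at least $k$ of them. Now use induction on $n$.
\end{proof}

\section{Context Semantics}\label{sec:sem}
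We first recall the token machine of~\cite{DL}. \emph{Signatures} are the terms
\[t,u::=\ess\mid\lss(t)\mid\rss(t)\mid\pss(t)\mid\nss(t,u).\]
A \emph{stack} is a sequence of signatures and letters $\ass,\oss,\fss,\xss,\sss$, with its top on the right. A \emph{context} $(e,U,V,b)$ consists of an edge, a sequence $U$ of signatures (the \emph{address}), a \emph{nonempty} stack $V$, and a polarity $b$. The token travels along $e$ if $b=+$ and against it if $b=-$. The relation $\mapsto$ between contexts consists of the rules in Table~\ref{tab:rules} and their \emph{duals}, obtained by exchanging the two sides and flipping both polarities.

\begin{table}[ht]
\[
\begin{array}{c|ll}
R_\lin&(g_1,U,V,-)\mapsto(h,U,V\cdot\ass,+)&(g_2,U,V,+)\mapsto(h,U,V\cdot\oss,+)\\
L_\lin&(h,U,V\cdot\ass,+)\mapsto(g_1,U,V,-)&(h,U,V\cdot\oss,+)\mapsto(g_2,U,V,+)\\
R_\otimes&(g_1,U,V,+)\mapsto(h,U,V\cdot\fss,+)&(g_2,U,V,+)\mapsto(h,U,V\cdot\xss,+)\\
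L_\otimes&(h,U,V\cdot\fss,+)\mapsto(g_1,U,V,+)&(h,U,V\cdot\xss,+)\mapsto(g_2,U,V,+)\\
R_\forall&(g,U,V,+)\mapsto(h,U,V\cdot\sss,+)\\
L_\forall&(h,U,V\cdot\sss,+)\mapsto(g,U,V,+)\\
D&(h,U,V\cdot\ess,+)\mapsto(g,U,V,+)\\
X&(h,U,V\cdot\lss(t),+)\mapsto(g_1,U,V\cdot t,+)&(h,U,V\cdot\rss(t),+)\mapsto(g_2,U,V\cdot t,+)\\
N&(h,U,V\cdot\nss(t,u),+)\mapsto(g,U,V\cdot t\cdot u,+)&(h,U,\pss(t),+)\mapsto(g,U,t,+)\quad(*)\\
L_!&(h,U,V\cdot t,+)\mapsto(g,U\cdot t,V,+)&(h,U,t,+)\mapsto(e,U,t,+)\quad(*)\\
R_!&(g,U\cdot t,V,+)\mapsto(h,U,V\cdot t,+)
\end{array}
\]
\caption{Rules at a vertex with principal edge $h$ and auxiliary edges $g$ or $g_1,g_2$. In the second rule for $L_!$, the \emph{jump}, $e$ is the box to which the door belongs.}\label{tab:rules}
\end{table}

The sets $F^+$ and $F^-$ of \emph{final stacks} are generated as follows. First, $\ess\in F^+$. If $V\in F^b$, then $V\cdot\ass\in F^{-b}$ and $V\cdot z\in F^b$ for $z\in\{\oss,\fss,\xss,\sss,\ess\}$. If $V\in F^-$, then $V\cdot t\in F^-$ for every signature $t$. A context $(e,U,V,b)$ is \emph{final} if the token is heading for a vertex $W$, $C$ or $P$ and $V\in F^b$, or if it is heading for a vertex $D$ with $b=+$ and $V=\ess$. In both cases the bottom of $V$ is $\ess$.

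We now remove the bottom of the stack. A \emph{state} is a tuple $s=(e,U,Z,b)$ in which the length of $U$ is the depth of $e$, the stack $Z$ may be empty, and $b=+$ exactly when $Z$ has an even number of letters $\ass$. Write $s[t]$ for the context $(e,U,t\cdot Z,b)$. The \emph{moves} $s\mv s'$ are the unstarred rules and their duals, with empty stacks allowed, together with the jump $(h,U,\eps,+)\mv(e,U,\eps,+)$. Moves take states to states, and a state has at most one move.

\begin{definition}[Copy Trees]\label{def:tree}
The relation $s\Downarrow\tau$ between states and finite trees, and the set $c(\tau)$ of signatures, are defined inductively.
\begin{itemize}
\item If $s[\ess]$ is final, then $s\Downarrow\bullet$. Put $c(\bullet)=\{\ess\}$.
\item If $s\mv s'$ and $s'\Downarrow\tau$, then $s\Downarrow\tau$.
\item At a vertex $X$, if $(g_1,U,\eps,+)\Downarrow\tau_1$ and $(g_2,U,\eps,+)\Downarrow\tau_2$, then $(h,U,\eps,+)\Downarrow\tau=\Xn(\tau_1,\tau_2)$. Put
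\[c(\tau)=\{\lss(t):t\in c(\tau_1)\}\cup\{\rss(t):t\in c(\tau_2)\}.\]
\item At a vertex $N$, if $(g,U,\eps,+)\Downarrow\tau_0$ and $(g,U,u,+)\Downarrow\tau_u$ for every $u\in c(\tau_0)$, then $(h,U,\eps,+)\Downarrow\tau=\Nn(\tau_0;(\tau_u)_u)$. Put
\[c(\tau)=\{\nss(t,u):u\in c(\tau_0),\ t\in c(\tau_u)\}.\]
\end{itemize}
\end{definition}
At most one clause applies to a state, so a state has at most one tree. Every $c(\tau)$ is finite and nonempty. Hence every inner node has at least two children.

\subsection{A Motivating Example}\label{sec:ex}
Let $G_{i,j}$ consist of a box $e$ around an axiom, followed by a chain of $j$ vertices $N$ and then by a binary tree of $i$ vertices $X$, whose $i+1$ outputs are tensored together into the conclusion. For instance, $G_{1,1}$ proves $!\alpha\vdash{!!\alpha}\otimes{!!\alpha}$. Every maximal reduction fires the $j$ vertices $N$ and then the $i$ vertices $X$. The vertices created on the hypothesis side form no cuts, so the reduction has exactly $i+j$ steps.

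Let $\sigma_j$ be the tree of $(e,\eps,\eps,+)$ in $G_{i,j}$. Then $\sigma_0$ has the shape of the tree of contractions, and $\sigma_{j+1}=\Nn(\sigma_j;\bullet,\dots,\bullet)$ with $i+1$ new leaves. Indeed, each of the $i+1$ signatures in $c(\sigma_j)$ steers the token to $C$ with a final stack. So $\sigma_j$ has $(i+1)(j+1)$ leaves and $i+j$ inner nodes. We shall see that the weight counts leaves, while the steps that copy boxes correspond to inner nodes.

\section{Context Semantics and Time Complexity}\label{sec:time}
The next definition is that of~\cite{DL}.

\begin{definition}[Copies, Weight]
A signature is \emph{standard} if it contains no $\pss$. The \emph{simplifications} of a standard signature are: $\ess$ for $\ess$; all $\lss(t')$ for $\lss(t)$; all $\rss(t')$ for $\rss(t)$; and all $\nss(t',u)$ and $\pss(u')$ for $\nss(t,u)$. Here $t'$ and $u'$ range over the simplifications of $t$ and $u$. In particular, a standard signature is one of its own simplifications.

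Let $\Cop(s)$ be the set of standard $t$ such that $s[t']$ reaches a final context for every simplification $t'$ of $t$. The \emph{copies} of a box $e$ on $U$ are the elements of $\Cop(e,U,\eps,+)$, and $R_G(e,U)$ is the number of distinct simplifications of these copies.

The set $L_G(y)$ of \emph{canonical addresses} of an edge or vertex $y$ is $\{\eps\}$ at depth $0$. If $e$ is the innermost box containing $y$, it consists of all $U\cdot t$ where $U\in L_G(e)$ and $t$ is a copy of $e$ on $U$. The \emph{weight} of $G$ is
\[W_G=\sum_{e\in B_G}w(e),\qquad\text{where}\quad w(e)=\sum_{U\in L_G(e)}(R_G(e,U)-1).\]
\end{definition}

Whenever a tree exists, it determines these quantities.

\begin{lemma}[Trees Compute Copies]\label{lem:copies}
If $s\Downarrow\tau$, then $\Cop(s)=c(\tau)$, and the number of distinct simplifications of elements of $c(\tau)$ is the number of leaves of $\tau$.
\end{lemma}
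\begin{proof}
Consider a transition from $s[t]$, where $s=(e,U,Z,b)$. If the bottom signature $t$ lies in the part $V$ of the rule, the transition comes from a move of $s$. Otherwise the stack consists of signatures only, so $b=+$ by parity. Since contexts have nonempty stacks, Table~\ref{tab:rules} then leaves only the jump and the rules for $X$ and $N$, all with $Z=\eps$.

We prove the first claim by induction on the derivation of $s\Downarrow\tau$. If $s[\ess]$ is final, then $s[t]$ has no successor and is final only for $t=\ess$. In the other clauses no $s[t]$ is final. If $s\mv s'$, the only successor of $s[t]$ is $s'[t]$, so $\Cop(s)=\Cop(s')$. At $X$, the only transitions lead from $s[\lss(t)]$ to $(g_1,U,\eps,+)[t]$ and from $s[\rss(t)]$ to $(g_2,U,\eps,+)[t]$, which gives the claim. At $N$, they are
\[s[\pss(u)]\mapsto(g,U,\eps,+)[u],\qquad s[\nss(t,u)]\mapsto(g,U,u,+)[t].\]
So $\Cop(s)$ consists of the $\nss(t,u)$ with $u\in\Cop(g,U,\eps,+)=c(\tau_0)$ and $t\in\Cop(g,U,u,+)=c(\tau_u)$.

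The second claim follows by induction on $\tau$, because the simplifications split into one class for each child of the root. At $\Xn$ they split by their head symbol. At $\Nn$ the $\pss(u')$ correspond to $\tau_0$, since no $c(\tau_u)$ is empty, and the $\nss(t',u)$ correspond to $\tau_u$.
\end{proof}

Call $G$ \emph{total} if $(e,U,\eps,+)$ has a tree $\tau_G(e,U)$ for every box $e$ and every $U\in L_G(e)$. These trees, one for each $U$, form the \emph{forest} of $e$. We show that nets with only $W$-cuts are total, and then that totality passes from a reduct to the net.

\begin{lemma}\label{lem:base}
Let $e$ be a box of depth $d$. Suppose that all cuts of depth less than $d$ are $W$-cuts, and all cuts of depth $d$ are $W$-cuts or $!$-cuts. Then $L_G(e)=\{\ess^d\}$ and $(e,\ess^d,\eps,+)\Downarrow\bullet$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:copies}, the first claim follows from the second one for the boxes containing $e$. For the second, we follow the token. It is always leaving a vertex by its principal edge, at depth at most $d$, in a state $(h,U,Z,b)$ such that:
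\begin{itemize}
\item $U$ contains only $\ess$, and $\ess\cdot Z\in F^b$;
\item if $b=-$ and the formula of $h$ begins with $k$ symbols $!$, then $Z$ ends with $k$ signatures.
\end{itemize}
Indeed, suppose $h$ is auxiliary for the next vertex. The second condition supplies the signatures needed at $X$ or $N$, so the token moves on to the principal edge, and its depth does not increase. The first condition persists because the only signature pushed with polarity $+$ comes from $U$. The second persists because $D$ and $L_!$ add one $!$ and one signature, $N$ removes one of each, and $X$ changes neither number.

If $h$ is a $!$-cut, it has depth $d$, so the token has not just come out of a box. Hence it is at its start or has just jumped. Its stack is empty, and it jumps. In all remaining cases the token is heading for $W$, $C$ or $P$, and the state has the tree $\bullet$.

It remains to see that this walk ends. Draw an arrow $v\to v'$ if the principal edge of $v$ is auxiliary for $v'$, or is a $!$-cut leading to the box whose $R_!$ is $v'$. The arrows form no cycle, by induction on the derivation of $G$: a newly added vertex has no outgoing arrow, and the cut rule adds at most one arrow between two disjoint nets.
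\end{proof}

Fix a non-erasing step $G\longrightarrow H$. Its \emph{redex} consists of the cut, its two vertices, and all doors of the boxes \emph{involved}, that is, those with a door on the cut. When the step fuses two edges, we keep them apart by a dummy point that the token crosses unchanged. This affects no tree, and dummy points are not counted as vertices. Every edge or vertex of $G$ outside the redex then has one \emph{residual} in $H$, or two if it lies in a duplicated box.

Suppose the cut joins a box $e$ to a vertex $v$ labelled $D$, $X$ or $N$. Then $v$ unpacks a signature $q$ into a stack $\check q$, which doors turn into a piece of address $\hat q$:
\[
\begin{array}{c|c|c|c|c}
&D&X\text{, first copy}&X\text{, second copy}&N\\\hline
q&\ess&\lss(t)&\rss(t)&\nss(t,u)\\
\check q&\eps&t&t&t\cdot u\\
\hat q&\eps&t&t&u\cdot t
\end{array}
\]
An address of a residual of the content of $e$ is uniquely of the form $U\cdot\hat q\cdot U'$, where the length of $U$ is the depth of $e$. Let $\varphi$ send it to $U\cdot q\cdot U'$. Elsewhere, and for the other steps, $\varphi$ leaves addresses unchanged. For a state $s$ of $H$ on a residual edge, $\varphi(s)$ is the state of $G$ with the original edge, the translated address, and the same stack and polarity.

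\begin{lemma}[Lifting]\label{lem:lift}
If $s$ lies on a residual edge and $s\Downarrow\tau$ in $H$, then $\varphi(s)\Downarrow\tau$ in $G$.
\end{lemma}
\begin{proof}
Use induction on the height of the derivation. Suppose the token is heading for the residual of a vertex outside the redex. Then the same clause applies in $G$, to the images of the premises, because $\varphi(U\cdot t)=\varphi(U)\cdot t$ across the doors of a box that is not involved. Otherwise the token enters the rewritten part, and there are three cases.

\emph{Linear steps.} Crossing a dummy point in $H$ becomes pushing and popping the same letter in $G$.

\emph{The $!$-step.} Crossing the dummy point becomes leaving one box and entering the other, which restores address and stack. Crossing a door is unchanged. A jump becomes one or two jumps.

\emph{Steps $D$, $X$, $N$.} Let $a$ and $a'$ be the outer and inner edges of an $L_!$ of $e$. Let $r$ be the inner edge of its $R_!$, and $g$ an auxiliary edge of $v$. Unless $s$ is of the form $(a,U,\eps,+)$, a token that does not get stuck makes one of the passages
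\[(a,U,Z\cdot q,+)\mv^+(a',U\cdot\hat q,Z,+),\qquad(r,U\cdot\hat q,Z,+)\mv^+(g,U,Z\cdot\check q,+)\]
or one of their duals. (For $X$, the head of $q$ selects $g$ and the copy of $a'$ or $r$.) The same passages exist in $G$, with $q$ in place of $\hat q$. In all cases so far, the induction hypothesis applies at the end of the passage.

Finally let $s=(a,U,\eps,+)$. In $H$ the token faces a copy of $v$. In $G$ it jumps to $(e,U,\eps,+)$ and faces $v$. For $D$, both trees are $\bullet$. For $X$ and $N$, each premise of the clause used in $H$ moves to the corresponding premise of the clause at $v$. A premise with empty stack does so by one jump. A premise with stack $u$ enters the outer box, jumps over the inner one, and comes out as $(g,U,u,+)$. Apply the induction hypothesis to the states reached, and then the clause at $v$.
\end{proof}

\begin{lemma}[Deleting Roots]\label{lem:roots}
If $H$ is total, then so is $G$, and:
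\begin{enumerate}
\item for every $y$ outside the redex, $\varphi$ is a bijection onto $L_G(y)$ from the disjoint union of the sets $L_H(y')$, where $y'$ ranges over the residuals of $y$;
\item the forest of a box that is not involved is the disjoint union of the forests of its residuals;
\item in a $!$-step, both boxes involved have the forest of the merged box;
\item in a step $D$, $X$ or $N$, the roots of the forest of $e$ are all labelled $\bullet$, $\Xn$ or $\Nn$ respectively, and deleting them leaves the forests of the boxes that replace $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We go by induction on depth in $G$. Claim~1 is clear at depth $0$. Assume it at depth $d$, and take a box $e$ of depth $d$ and $U\in L_G(e)$. We compute $\tau_G(e,U)$ by Lemma~\ref{lem:lift}.

If $e$ is not involved, then $U=\varphi(U')$ for a unique residual $e'$ and $U'\in L_H(e')$, and $\tau_G(e,U)=\tau_H(e',U')$. If $e$ is involved, Claim~1 for an edge next to the redex shows that the canonical addresses at that place are the same in $G$ and $H$. In a $!$-step, the tree of the merged box lifts to the second box, and the initial state of the first box jumps to that of the second. In a step $D$, $X$ or $N$, the tree $\tau_G(e,U)$ is respectively
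\[\bullet,\qquad\Xn\bigl(\tau_H(g_1,U),\tau_H(g_2,U)\bigr),\qquad\Nn\bigl(\tau_H(g,U);(\tau_H(g',U\cdot u))_u\bigr).\]
In the last expression $g$ is the outer box, $g'$ is the inner one, and $u$ ranges over $c(\tau_H(g,U))$; we have used the move $(g',U\cdot u,\eps,+)\mv(g,U,u,+)$ of $H$. This proves Claims~2--4 at depth $d$.

By Lemma~\ref{lem:copies}, the copies of $e$ on $U$ are exactly $c(\tau_G(e,U))$. In the first two cases they are thus the same as in $H$. In the last three, by the definition of $c$, they are the $q$ for which $U\cdot\hat q$ is canonical for the corresponding residual of the content of $e$. This is Claim~1 at depth $d+1$.
\end{proof}

By Fact~\ref{fact:wn} and Lemmas~\ref{lem:base} and~\ref{lem:roots}, \emph{every proof-net is total}. By Lemma~\ref{lem:copies}, all sets $L_G(y)$ are then finite and nonempty, and all $w(e)$ are natural numbers.

Give each door a \emph{charge} equal to the number of nodes, leaves included, in the forest of its box. Give every other vertex $v$ the charge $|L_G(v)|$. Let $T_G$ be the sum of all charges.

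\begin{proposition}\label{prop:pot}
For every proof-net, $|G|\le T_G\le(2W_G+1)|G|$. If $G\longrightarrow H$ is non-erasing, then $T_G\ge T_H+2$.
\end{proposition}
\begin{proof}
Every charge is at least $1$. The forest of a box $e$ has $\sum_UR_G(e,U)=|L_G(e)|+w(e)$ leaves. This number also bounds $|L_G(y)|$ for $y$ directly inside $e$, since each copy is a simplification. By induction on depth, it is at most $1$ plus the sum of $w$ over $e$ and the boxes containing $e$. So there are at most $W_G+1$ addresses in any $L_G(y)$, and at most $W_G+1$ leaves in any forest. As inner nodes have at least two children, every charge is at most $2W_G+1$.

Now apply Lemma~\ref{lem:roots} to a step. The charge of a vertex outside the redex is the total charge of its residuals. A linear step or a $!$-step removes two vertices and changes no other charge. In a step $D$, $X$ or $N$, let the box have $k$ doors $L_!$ and a forest with $f$ nodes and $\ell\ge1$ roots. The vertex $v$ and each of its $k$ copies have charge $\ell$, so
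\[T_G-T_H=\bigl((k+1)f+\ell\bigr)-\bigl((k+1)(f-\ell)+k\ell\bigr)=2\ell.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:upper}
If $G\longrightarrow^nH$, then $2n+|H|\le(2W_G+1)|G|$. In particular, the length of every reduction of $G$ and the size of every reduct are at most $p(W_G,|G|)$, where $p(x,y)=(2x+1)y$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:post}, $G$ reaches some $K$ in $m$ non-erasing steps, and $K$ reaches $H$ in $k$ $W$-steps, with $m+k\ge n$. A $W$-step lowers the size by at least $2$. By Proposition~\ref{prop:pot},
\[2n+|H|\le2m+|K|\le2m+T_K\le T_G\le(2W_G+1)|G|.\qedhere\]
\end{proof}

The lower bound needs no further preparation. By Theorem~\ref{thm:upper}, level-by-level steps lead from any net to one with only $W$-cuts.

\begin{theorem}\label{thm:lower}
Suppose $m$ level-by-level steps lead from $G$ to a net $K$ with only $W$-cuts. Let $i$ of them be $X$-steps and $j$ of them $N$-steps. Then
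\[i+j\le W_G\le i+j+ij\qquad\text{and}\qquad W_G\le m+|K|.\]
In particular $m\ge2\sqrt{W_G+1}-2$. If $G$ has no vertex $N$, then $m\ge i=W_G$.
\end{theorem}
\begin{proof}
At each step, Lemma~\ref{lem:base} applies to the boxes containing the cut, so the forest of a box involved is a single tree. At a $!$-step it applies to the boxes involved as well, so this tree is a leaf. Consider all the forests of the net together. By Lemma~\ref{lem:roots}, an $X$-step deletes one node $\Xn$, an $N$-step one node $\Nn$, a $D$-step or $!$-step one leaf, and a linear step nothing. In $K$ there remains just one leaf for each box. So the forests of $G$ have $i$ nodes $\Xn$, $j$ nodes $\Nn$, and at most $m+|K|$ leaves.

By Lemma~\ref{lem:copies}, $W_G$ is the number of leaves minus the number of trees. Hence $W_G\le m+|K|$. This difference is also the sum, over inner nodes, of the number of children minus one. A node $\Xn$ contributes $1$, and a node $\Nn(\tau_0;\dots)$ contributes $|c(\tau_0)|$. By induction on Definition~\ref{def:tree}, $|c(\tau)|-1$ is the number of nodes $\Xn$ in $\tau$. Thus $i+j\le W_G\le i+j(i+1)$.

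Finally, $W_G+1\le(i+1)(j+1)\le(m/2+1)^2$, and $j=0$ if $G$ has no vertex $N$.
\end{proof}

The nets of Section~\ref{sec:ex} show that this is sharp: $G_{i,j}$ has weight $i+j+ij$, and its longest reduction has $i+j$ steps. For $i=j$ that is exactly $2\sqrt{W_G+1}-2$.

The case $G_{1,1}$ can be checked without trees. Its box has the copies $\nss(\ess,\lss(\ess))$ and $\nss(\ess,\rss(\ess))$, with the further simplifications $\pss(\lss(\ess))$ and $\pss(\rss(\ess))$. Its weight is therefore $3$, yet no reduction has more than two steps. This contradicts \cite[Theorem~2]{DL}. The discrepancy arises in the $N$ case of \cite[Lemma~6]{DL}: for each canonical address, that step lowers the weight by the number of copies of the new outer box, which need not be $1$.

\section{Conclusions}
The weight theorem follows from one fact about copy trees: a finished computation in a reduct lifts to the original net with the same tree. The bound obtained is linear in each of $W_G$ and $|G|$.

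The correction to the lower bound leaves the main consequences drawn in~\cite{DL} in place. The soundness results for elementary, soft and light linear logic do not use it. Moreover, by Theorems~\ref{thm:upper} and~\ref{thm:lower}, a family of proof-nets has polynomially (or elementarily) bounded reduction lengths under all strategies exactly when its weights are so bounded.

\appendix
\section{Normalization}
For completeness we prove Fact~\ref{fact:wn}, which~\cite{DL} assumes in a stronger form. The method is Girard's reducibility~\cite{Gir87}.

Forget formulae, directions and the vertices $P$ and $C$, and allow arbitrary graphs with boxes and free ends. Cuts to which no rule applies stay in place. Such a net is \emph{good} if non-erasing steps lead from it to a net where none applies. A net with a good non-erasing reduct is good. Goodness is preserved by disjoint union, by boxing, and by adding a vertex whose auxiliary edges are free ends of the net and whose principal edge is free.

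A \emph{pointed} net has a chosen free end. Write $\pi\perp\rho$ if joining the chosen ends gives a good net. Let $\iota$ be a single edge, so that $\pi\perp\iota$ means that $\pi$ is good. A \emph{candidate} is a set $\mathcal K=\mathcal K^{\perp\perp}$ with $\iota\in\mathcal K\cap\mathcal K^\perp$. All members of $\mathcal K$ and $\mathcal K^\perp$ are then good. If $S$ is a set of good pointed nets, then $S^\circ=(S\cup\{\iota\})^\perp$ and $S^{\circ\perp}$ are candidates. Given candidates for the atoms, put
\begin{align*}
\sem{A\lin B}&=\{L_\lin(\pi,\rho):\pi\in\sem A,\ \rho\in\sem B^\perp\}^\circ,\\
\sem{\forall\alpha.A}&=\{L_\forall(\rho):\rho\in\sem A_{\alpha:=\mathcal K}^\perp\text{ for some candidate }\mathcal K\}^\circ,\\
\sem{A\otimes B}&=\{R_\otimes(\pi,\rho):\pi\in\sem A,\ \rho\in\sem B\}^{\circ\perp},\\
\sem{!A}&=\{!\pi:\pi\in\sem A\}^{\circ\perp}.
\end{align*}
Here the named vertex is attached to the chosen ends, and $!\pi$ is $\pi$ in a box with its $R_!$ on the chosen end. Call the displayed nets and $\iota$ \emph{generators}. By induction on $A$, $\sem{A\{B/\alpha\}}=\sem A_{\alpha:=\sem B}$.

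We claim that a proof-net of $A_1,\dots,A_n\vdash B$ becomes good when members of $\sem{A_1},\dots,\sem{A_n},\sem B^\perp$ are plugged into its ends. Plugging $\iota$ everywhere then gives Fact~\ref{fact:wn}. Since $S^{\perp\perp\perp}=S^\perp$, a plug that ranges over the biorthogonal of a set of generators may be taken to be a generator. We use induction on the derivation.
\begin{itemize}
\item The axiom is immediate. For the cut rule, the first premise with its hypotheses plugged lies in $\sem A^{\perp\perp}=\sem A$, so it is a valid plug for the second.
\item For $L_\lin$, $L_\forall$ and $R_\otimes$, plugging all ends but the principal one gives a generator, which is orthogonal to the remaining plug.
\item For $R_\lin$, $R_\forall$, $L_\otimes$, $D$, $X$, $N$ and $W$, take the principal plug to be a generator. If it is $\iota$, we have only added a vertex to a good net. Otherwise, for $W$ we have a disjoint union of good nets. For the other rules, one step gives the premise with valid plugs, plus copies of $D$, $X$ or $N$ on free ends. For $R_\forall$ this uses that $\alpha$ is not free in the hypotheses.
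\item For $P_!$, take each hypothesis plug to be $\iota$ or some $!\pi_k$. Then $!$-steps turn the plugged box into $!\rho$, where $\rho$ is the premise plugged with $\iota$ or $\pi_k$ accordingly. By induction $\rho\in\sem A$, so $!\rho\in\sem{!A}$.\qed
\end{itemize}

\end{document}
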